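\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Pro}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Le]{Example}

\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{P}_2}
\newcommand{\vol}{\mathcal{H}^N}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\fa}{\mathbf{a}}

\title[Refinement schemes on Wasserstein and Alexandrov spaces]{Barycentric refinement schemes on Wasserstein and Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

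\begin{document}

\begin{abstract}
By a theorem of Ebner, a barycentric subdivision scheme with nonnegative mask converges on every Hadamard space once it converges on the real line. We develop the corresponding theory for Wasserstein spaces and for spaces with a lower curvature bound, where barycenters are neither unique nor stable. In Wasserstein space, every scheme that converges on the real line has a limit at every parameter value, for all data and all choices of barycenters. In finite-dimensional Alexandrov spaces, spline schemes of any degree and in any number of variables converge uniformly to H\"older continuous limits. This holds for sufficiently dense data, and for all bounded data if the space carries a strongly convex function. Finite dimension is essential: midpoint subdivision of three probability measures in the plane can have a discontinuous limit.
\end{abstract}

\maketitle

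\section*{Introduction and main results}

Subdivision of nonlinear data is well understood in two situations. On a smooth manifold, proximity to a linear scheme yields convergence for sufficiently dense input, as well as smoothness of the limit \cite{WD,Grohs}. On a Hadamard space, schemes with nonnegative masks can be analyzed for all input \cite{Ebner}. Many spaces in which data are averaged belong to neither class. Probability measures with the Wasserstein metric, covariance matrices with the Bures metric, unlabeled point clouds and shapes all form singular spaces of \emph{nonnegative} curvature. In such spaces the barycenter of arbitrarily close points may fail to be unique and may jump when the points move. This article provides a convergence theory for them.

The setting is as follows. A \emph{mask} is a finitely supported sequence $\fa=(a_i)_{i\in\Z^s}$ of nonnegative numbers with $\sum_ja_{i-2j}=1$ for all $i$. A \emph{refinement sequence} in a metric space $(X,d)$ consists of maps $x^n:\Z^s\to X$, $n\in\N_0$, with
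\begin{equation}\label{eqn:sub}
x^{n+1}_i\in\argmin\Big(\sum_{j}a_{i-2j}\,d^2(x^n_j,\,\cdot\,)\Big).
\end{equation}
If there are several minimizers, any of them may be chosen. The sequence \emph{converges uniformly} if $\sup_id(x^n_i,f(2^{-n}i))\to0$ for a continuous $f:\R^s\to X$. We call the mask \emph{convergent} if this holds for all bounded data in $X=\R$. The limit $\varphi$ of the data $(\delta_{0i})_i$ is then nonnegative and supported in the convex hull $P$ of $\supp\fa$. Our point of departure is the principle of \emph{linear equivalence}:

\begin{Pro}[\cite{Ebner}]\label{Pro:Ebner}
For a convergent mask, every refinement sequence with bounded data in a Hadamard space converges uniformly.
\end{Pro}

The proof rests on convexity of the distance function, which is lost in our situation. Results for prescribed input beyond Proposition \ref{Pro:Ebner} have mainly been univariate. H\"uning and Wallner study masks of arbitrary sign on Hadamard manifolds \cite{HW1} and, under explicit density bounds, on spheres \cite{HW2}. The survey \cite{Wallner} lists general manifolds of positive curvature as untreated, and multivariate data as treated only in Hadamard spaces. In Wasserstein space, univariate schemes composed of two-point geodesic averages are considered in \cite{BL,BLSM,DS}. We know of no earlier general convergence theorem for \eqref{eqn:sub} in this space.

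We write $\W(Y)$ for the space of probability measures on $Y$ with finite second moment, equipped with the quadratic Wasserstein metric. An \emph{Alexandrov space} is a complete separable geodesic space of curvature $\geq\kappa$ for some $\kappa\le0$, possibly of infinite dimension. A function $h$ on an open set is \emph{$\lambda$-convex} if it is locally Lipschitz and $h(\gamma(\tau))-\lambda\tau^2/2$ is convex for every unit speed geodesic $\gamma$ in that set. A $2$-convex function on the whole space is called \emph{strongly convex}. If $H$ is $\R^d$ or a separable Hilbert space, then $\W(H)$ is an Alexandrov space of nonnegative curvature, and the second moment is strongly convex on it \cite[Chapter 7]{AGS}.

Let $|\cdot|$ be the maximum norm on $\R^s$. Fix any $R\geq1$ with $P\subseteq[-R,R]^s$, and put
$$J_n(t)=\{i\in\Z^s\mid |2^nt-i|\le R\}.$$
The points $x^n_i$, $i\in J_n(t)$, form the \emph{window} of level $n$ at $t\in\R^s$.

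\begin{Def}\label{Def:spline}
A convergent mask is of \emph{spline type} if $\varphi>0$ in the interior of $P$ and, in case $s\geq2$,
$$\sum_{j:\ i-2j\in F}a_{i-2j}\le\frac12\quad\text{for all }i\in\Z^s\text{ and all facets }F\text{ of }P.$$
\end{Def}

Tensor products of B-spline masks of degree $m\geq1$ are of spline type, since each facet sum is at most $2^{-m}$. So are the masks of the three-directional box splines. This covers the regular Doo--Sabin, Catmull--Clark and Loop rules. By Zhou's positivity theorem \cite{Zhou}, every convergent univariate mask that is not interpolatory is of spline type as well.

Our first result is that linear equivalence survives in pointwise form.

\begin{Th}\label{Th:main}
Let $X$ be either

(a) an Alexandrov space with a strongly convex function, such as $\W(\R^d)$, or

(b) the space $\W(Y)$ over a locally compact Hadamard space $Y$.

\noindent Then for every convergent mask and every refinement sequence in $X$ there is a map $f:\R^s\to X$, continuous at all points of a dense $G_\delta$ set, such that
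\begin{equation}\label{eqn:mean}
\sum_i\varphi(2^nt-i)\,d^2(x^n_i,f(t))\longrightarrow0\quad\text{for every }t\in\R^s.
\end{equation}
Moreover,
\begin{equation}\label{eqn:window}
\max_{i\in J_n(t)}d(x^n_i,f(t))\longrightarrow0
\end{equation}
for almost every $t$, and for every $t$ if the mask is of spline type.
\end{Th}

In finite dimensions the conclusion is much stronger. We measure the density of data by $D(x)=\sup_{|i-j|\le1}d(x_i,x_j)$.

\begin{Th}\label{Th:uniform}
Let $X$ be a finite-dimensional Alexandrov space, let $B\subseteq X$ be bounded, and let the mask be of spline type. There are $\delta,\alpha,C>0$ such that every refinement sequence with $x^0:\Z^s\to B$ and $D(x^0)\le\delta$ converges uniformly to an $\alpha$-H\"older map $f$, with
$$\sup_id(x^n_i,f(2^{-n}i))\le C\,2^{-\alpha n}D(x^0).$$
If $X$ carries a strongly convex function, the restriction $D(x^0)\le\delta$ can be dropped.
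\end{Th}

Some condition on the mask is needed here. Example \ref{Ex:loop} gives a convergent mask that diverges for arbitrarily dense data on a two-dimensional cone. Finite dimension is needed too, even for the \emph{midpoint scheme}. This scheme acts on the triangulation of $\Z^2$ with edge directions $e_1,e_2,e_1-e_2$. It keeps all old values and inserts a midpoint on every edge. Its mask is of spline type, and its linear limits are piecewise affine.

\begin{Th}\label{Th:counter}
For a probability measure $\mu$ on the unit circle define data in $\W(\R^2)$ by $x^0_{e_1}=(A_1)_\#\mu$, $x^0_{e_2}=(A_2)_\#\mu$ and $x^0_i=\mu$ otherwise, where
$$A_1=\begin{pmatrix}3/2&0\\0&1/2\end{pmatrix},\qquad A_2=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}.$$
For a dense $G_\delta$ set of such $\mu$, and for any choice of midpoints, the limit $f$ of the midpoint scheme is discontinuous. More precisely, $f(0)=\mu$ is not a Dirac mass, whereas $f(t_j)$ tends to a Dirac mass along some sequence $t_j\to0$.
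\end{Th}

Midpoints of measures on a plane in $\R^d$ stay on that plane, and $\W(\R)$ is a Hadamard space. Hence Proposition \ref{Pro:Ebner} holds in $\W(\R^d)$ if and only if $d=1$. On the positive side, we obtain the following applications.

\begin{Th}\label{Th:appl}
(i) Let $G\subseteq O(N)$ be a closed subgroup. On $\R^N/G$, schemes of spline type converge uniformly for all bounded data.

(ii) On a complete connected Riemannian manifold of dimension at least two and of positive sectional curvature, all schemes of spline type converge uniformly for all bounded data if and only if the manifold is noncompact.

(iii) For nondegenerate Gaussian data in $\W(\R^d)$ and any convergent mask, the refinement sequence converges to a continuous map, uniformly on compact sets.
\end{Th}

Part (i) includes unlabeled point clouds, size-and-shape spaces, and the positive semidefinite matrices with the Bures metric.

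As in \cite{Ebner}, we regard \eqref{eqn:sub} as conditioning along the characteristic Markov chain of the mask. We start this chain at infinity, from the parameter $t$, and obtain a reverse martingale in the spirit of \cite{Sturm2}. A convex function bounds its quadratic variation, an idea familiar from \cite{Kendall}. The \emph{lower} curvature bound then turns finite quadratic variation into convergence. Sections \ref{sec:prelim} and \ref{sec:pointwise} carry this out. Section \ref{sec:uniform} repeats the argument at all scales, and Section \ref{sec:counter} contains the proof of Theorem \ref{Th:counter}. The measures in that theorem are singular, and we do not decide whether absolutely continuous data can have a discontinuous limit.

\section{Geometric and stochastic preliminaries}\label{sec:prelim}

We begin with a single averaging step. Let $y$ be a \emph{barycenter} of finitely many points $x_j$ with weights $\alpha_j>0$ of sum one, that is, a minimizer of
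$$G(z)=\Big(\sum_j\alpha_jd^2(x_j,z)\Big)^{1/2}.$$
Put $V=G(y)^2$. For every $p\in X$ we have
\begin{equation}\label{eqn:crude}
d(y,p)\le G(y)+G(p)\le2\max_jd(x_j,p).
\end{equation}
The next lemma is a local form of Jensen's inequality, which is due in this setting to Paris \cite{Paris}.

\begin{Le}\label{Le:Jensen}
Let $X$ be an Alexandrov space, and let $h$ be $\lambda$-convex on an open set that contains a geodesic from $y$ to each $x_j$. Then $h(y)+\frac\lambda2V\le\sum_j\alpha_jh(x_j)$.
\end{Le}
\begin{proof}
Let $v_j$ be the initial vector of the $j$-th geodesic in the tangent cone $T_y$, scaled to length $d(y,x_j)$. Along a geodesic $\gamma$ leaving $y$ in direction $\xi$, hinge comparison gives $d^2(x_j,\gamma(\tau))\le d^2(x_j,y)-2\tau\langle v_j,\xi\rangle+O(\tau^2)$. Since $y$ is a minimizer, $\sum_j\alpha_j\langle v_j,\xi\rangle\le0$. By density and homogeneity this holds for all $\xi\in T_y$. The semiconcave function $-h$ has a gradient $g\in T_y$, which satisfies $-d_yh(v)\le\langle v,g\rangle$ for all $v\in T_y$, see \cite{AKP,Petrunin}. Therefore
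$$h(x_j)\geq h(y)-\langle v_j,g\rangle+\tfrac\lambda2d^2(x_j,y),$$
and averaging over $j$ gives the claim.
\end{proof}

We use the lemma in two ways. First, triangle comparison shows that
\begin{equation}\label{eqn:semiconcave}
-d^2(z,\,\cdot\,)\ \text{ is $-2(1+r\sqrt{|\kappa|})$-convex on the open $r$-ball about $z$.}
\end{equation}
Second, for a strongly convex $h$ every barycenter satisfies
\begin{equation}\label{eqn:Lyap}
h(y)+V\le\sum_j\alpha_jh(x_j).
\end{equation}
If such an $h$ is $L$-Lipschitz near a point $o$, then $h\geq h(o)-Ld(o,\cdot)+d^2(o,\cdot)$. So it is bounded below and has bounded sublevel sets. A function with these properties is also available in case (b) of Theorem \ref{Th:main}; compare \cite{AC} for $Y=\R^d$.

\begin{Le}\label{Le:base}
Let $Y$ be a locally compact Hadamard space, $o\in Y$ and $X=\W(Y)$. Then $h(\mu)=\int d^2(o,\cdot)\,d\mu$ satisfies \eqref{eqn:Lyap}. Moreover, $\int\psi\,dy\le\sum_j\alpha_j\int\psi\,dx_j$ for every continuous convex $\psi:Y\to\R$ of at most quadratic growth.
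\end{Le}
\begin{proof}
By gluing optimal plans, choose random points $Z$ of law $y$ and $Z_j$ of law $x_j$ such that every pair $(Z,Z_j)$ is optimally coupled. Let $\bar Z$ be the barycenter of the $Z_j$ in $Y$. The variance inequality \cite{Sturm} states that
$$d^2(\bar Z,z)+\sum_j\alpha_jd^2(Z_j,\bar Z)\le\sum_j\alpha_jd^2(Z_j,z)\quad\text{for all }z\in Y.$$
Take $z=Z$ and integrate. Since the law of $\bar Z$ competes with $y$, we get $\bar Z=Z$ almost surely. Now $z=o$ gives \eqref{eqn:Lyap}, and Jensen's inequality in $Y$ \cite{Sturm} gives the second claim.
\end{proof}

From now on the mask is convergent. Fix $t\in\R^s$ and set $w^n_i=\varphi(2^nt-i)$. We recall from \cite{CDM} that $\sum_i\varphi(\cdot-i)=1$ and $\varphi=\sum_ka_k\varphi(2\cdot-k)$. Thus $w^n$ is a probability distribution on $J_n(t)$, and
\begin{equation}\label{eqn:entrance}
w^n_j=\sum_iw^{n+1}_ia_{i-2j}.
\end{equation}
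The set $J_n(t)$ has at most $b=(2R+1)^s$ elements. If $i\in J_{n+1}(t)$ and $a_{i-2j}>0$, then $j\in J_n(t)$. Hence each window is computed from the preceding one.

The $L$-step transition probabilities of the kernel $(a_{i-2j})$ are $a^{(L)}_{i-2^Lj}$, where $a^{(L)}$ is the $L$-th linear refinement of $(\delta_{0i})_i$. Convergence of the mask and uniform continuity of $\varphi$ provide numbers $\eps_L\to0$, independent of $n$ and $t$, with
\begin{equation}\label{eqn:mixing}
|a^{(L)}_{i-2^Lj}-w^n_j|\le\eps_L\quad\text{for }i\in J_{n+L}(t),\ j\in\Z^s.
\end{equation}

By \eqref{eqn:entrance} and Kolmogorov's extension theorem there are random indices $I_n\in J_n(t)$ with
$$\prob(I_0=i_0,\dots,I_m=i_m)=w^m_{i_m}\prod_{n<m}a_{i_{n+1}-2i_n}.$$
Given a refinement sequence, put $M_n=x^n_{I_n}$. Then $M_{n+1}$ is a barycenter of the conditional law of $M_n$ given $I_{n+1},\dots,I_m$. We write
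\begin{gather*}
V^n_i=\sum_ja_{i-2j}d^2(x^n_j,x^{n+1}_i),\qquad V_n=V_n(t)=\sum_iw^{n+1}_iV^n_i=\E\,d^2(M_n,M_{n+1}),\\
Q_n(z)=\sum_iw^n_id^2(x^n_i,z).
\end{gather*}
If $h$ satisfies \eqref{eqn:Lyap}, its maximum over the window does not increase with $n$. Furthermore $\E h(M_{n+1})+V_n\le\E h(M_n)$, so that
\begin{equation}\label{eqn:budget}
\sum_{n\geq0}V_n(t)\le\max_{i\in J_0(t)}h(x^0_i)-\inf h.
\end{equation}

\begin{Le}\label{Le:martingale}
Suppose all windows at $t$ lie in a set of diameter at most $\Delta$, and let $n<m$. Then
\begin{equation}\label{eqn:decouple}
\E\,Q_n(M_m)\le\E\,d^2(M_n,M_m)+b\Delta^2\eps_{m-n}.
\end{equation}
If $X$ is an Alexandrov space of curvature $\geq\kappa$, then with $c=1+3\Delta\sqrt{|\kappa|}$,
\begin{equation}\label{eqn:type}
\E\,d^2(M_n,M_m)\le c\sum_{k=n}^{m-1}V_k.
\end{equation}
\end{Le}
\begin{proof}
Given $I_m=i$, the index $I_n$ equals $j$ with probability $a^{(m-n)}_{i-2^{m-n}j}$. So \eqref{eqn:decouple} follows from \eqref{eqn:mixing}. For \eqref{eqn:type}, condition on $I_{k+1},\dots,I_m$ and apply Lemma \ref{Le:Jensen} to \eqref{eqn:semiconcave} with $z=M_m$ and $r=3\Delta$. This yields $\E\,d^2(M_k,M_m)\le\E\,d^2(M_{k+1},M_m)+cV_k$. Now sum over $k$.
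\end{proof}

All statements about windows can be applied from any level $m$ on, by passing to the refinement sequence $(x^{m+n})_n$ and the parameter $2^mt$.

\section{The pointwise convergence problem}\label{sec:pointwise}

The quantity $Q_n$ gives no control over points of the window whose weight is small or zero. We first show that, for masks of spline type, these points are forced to follow the others. No curvature assumption enters here.

\begin{Le}\label{Le:step}
Let $y$ be a barycenter in a geodesic space, and let $E$ be a set of indices of total weight $\beta<1$. Suppose $d(x_j,p)\le r$ for $j\in E$ and $d(x_j,p)\le\eta$ for $j\notin E$.

(i) If $\beta\le1/2$, then $d(y,p)\le0.97\,r+6\eta$.

(ii) If $E$ has one element, then $d(y,p)\le\sqrt\beta\,r+2\eta/\sqrt{1-\beta}$.
\end{Le}
\begin{proof}
Define $G_0\geq0$ by $G_0(z)^2=(1-\beta)d^2(p,z)+\sum_{j\in E}\alpha_jd^2(x_j,z)$. Then $|G-G_0|\le\eta$, so $G_0(y)\le G_0(z)+2\eta$ for all $z$. Write $u=d(y,p)$ and $G_0(y)^2=(1-\beta)u^2+A^2$ with $A\geq0$.

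In case (ii), with $E=\{j\}$, let $z$ lie at the fraction $\beta$ of a geodesic from $p$ to $x_j$. Then $G_0(z)\le\sqrt{\beta(1-\beta)}\,r$, which gives the claim.

In case (i), let $z$ be a midpoint of $p$ and $y$. Minkowski's inequality gives $G_0(z)\le u/2+A$. As $G_0(y)\geq u/\sqrt2$, we obtain $A+2\eta\geq u/5$. Therefore
$$\sqrt{0.54}\,u\le\sqrt{u^2/2+(A+2\eta)^2}\le G_0(y)+2\eta\le G_0(p)+4\eta\le r/\sqrt2+4\eta,$$
and (i) follows.
\end{proof}

\begin{Pro}\label{Pro:absorb}
Let the mask be of spline type. For every $\eps>0$ there is $L\in\N$ with the following property. If a refinement sequence in a geodesic space, a parameter $t$ and a point $p$ satisfy
\begin{equation}\label{eqn:config}
\max_{i\in J_n(t)}d(x^n_i,p)\le1\quad\text{and}\quad Q_n(p)\le1/L\qquad\text{for }0\le n\le L,
\end{equation}
then $d(x^L_i,p)\le\eps$ for all $i\in J_L(t)$.
\end{Pro}
\begin{proof}
Call $\xi=2^nt-i$ the \emph{position} of $x^n_i$. The weight of this point is $\varphi(\xi)$, and its predecessors $x^{n-1}_j$ have the positions $(\xi+k)/2$ with $k=i-2j\in\supp\fa$.

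For every facet $F$ of $P$ choose an affine function $\ell_F$ that vanishes on $F$ and is at most $-2$ on $\supp\fa\setminus F$. Let $q^*$ be the number of facets. For $0\le q\le q^*$ and $0<\tau\le1$ let $U_q(\tau)$ be the set of $\xi$ such that $\ell_F(\xi)\le1$ for all facets, and $\ell_F(\xi)\le-\tau$ for all but at most $q$ of them. Define
$$u_q(\tau)=\limsup_{L\to\infty}\ \sup d(x^L_i,p),\qquad u_q=\sup_\tau u_q(\tau)\le1.$$
The inner supremum extends over all spaces, sequences, $t$ and $p$ obeying \eqref{eqn:config}, and over all $i\in J_L(t)$ with position in $U_q(\tau)$. An empty supremum is zero. Since $U_0(\tau)$ is a compact subset of the interior of $P$, the function $\varphi$ has a positive lower bound there. Hence $u_0=0$.

Let $q\geq1$ and $\xi\in U_q(\tau)$. Choose $q$ facets that include all those with $\ell_F(\xi)>-\tau$, and let $F$ be one of them. For every $k\in\supp\fa$ we have $(\xi+k)/2\in U_q(\tau/2)$. If $k\notin F$, then $\ell_F((\xi+k)/2)\le-1/2$, and so $(\xi+k)/2\in U_{q-1}(\tau/2)$.

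We apply Lemma \ref{Le:step} with $E=\{j\mid i-2j\in F\cap\supp\fa\}$. For $s\geq2$ this set has weight at most $1/2$. For $s=1$ it is empty or a singleton of weight $a_k$, where $k$ is an endpoint of $P$. In that case $a_k<1$, because $(a_k)^n=a^{(n)}_{(2^n-1)k}\to\varphi(k)=0$. Since \eqref{eqn:config} for $L$ implies \eqref{eqn:config} for $L-1$, we find $\vartheta<1$ and $C$, depending only on the mask, with
$$u_q(\tau)\le\vartheta u_q(\tau/2)+Cu_{q-1}(\tau/2).$$
Thus $u_q\le\vartheta u_q+Cu_{q-1}$, and all $u_q$ vanish by induction.

Finally, choose $m$ such that all $\ell_F$ are at most $2^m$ on $[-R,R]^s$. The $m$-th predecessors of any point of a window have positions in $U_{q^*}(1)$. The assertion now follows from $u_{q^*}=0$ and $m$ applications of \eqref{eqn:crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
In both cases there is a function $h$ that satisfies \eqref{eqn:Lyap}, is bounded below and has bounded sublevel sets. Hence the windows at $t$ stay in a set of finite diameter $\Delta$, and \eqref{eqn:budget} holds.

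\emph{Proof of \eqref{eqn:mean} in case (a).} By \eqref{eqn:type} and \eqref{eqn:budget}, the $M_n$ form a Cauchy sequence in the complete space of square-integrable $X$-valued random variables. Let $M_\infty$ be the limit. Letting $m\to\infty$ in Lemma \ref{Le:martingale} gives
$$\E\,Q_n(M_\infty)\le c\sum_{k\geq n}V_k\longrightarrow0.$$
Since $d^2(z,z')\le2Q_n(z)+2Q_n(z')$, two independent copies of $M_\infty$ agree almost surely. So $M_\infty$ is almost surely a constant $f(t)$, and $Q_n(f(t))\to0$.

\emph{Proof of \eqref{eqn:mean} in case (b).} Consider the mixtures $\nu_n=\sum_iw^n_ix^n_i\in\W(Y)$. By Lemma \ref{Le:base} and \eqref{eqn:entrance}, $\int\psi\,d\nu_n$ is nonincreasing for every $\psi$ as in that lemma. The functions $\psi=(d(o,\cdot)-r)_+^2$ show that the $\nu_n$ have uniformly integrable second moments. Closed balls in $Y$ are compact, so the sequence is relatively compact in $\W(Y)$.

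Any two cluster points agree on differences of convex Lipschitz functions. These differences form a vector lattice containing the constants and the distance functions. The indicator of a finite intersection of open balls is an increasing limit of such functions. Thus the cluster points coincide, and $\nu_n$ converges to some $f(t)$.

The triangle inequality and \eqref{eqn:decouple} give $\E\,Q_n(M_{n+L})\le L\sum_{k\geq n}V_k+b\Delta^2\eps_L$ for every $L$. Hence there are $z_n\in X$ with $Q_n(z_n)\to0$. Mixing optimal plans shows $d^2(\nu_n,z_n)\le Q_n(z_n)$. So $z_n\to f(t)$, and $Q_n(f(t))\to0$.

\emph{Continuity points.} For fixed $z$, the number $Q_n(z)$ depends continuously on $t$ and tends to $d^2(f(t),z)$. By Baire's theorem this limit is continuous at all points of a dense $G_\delta$ set. Intersecting these sets for $z$ in a countable dense subset of $X$ gives the claim for $f$.

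\emph{Proof of \eqref{eqn:window}.} For a mask of spline type, rescale the metric so that $\Delta\le1$. Then apply Proposition \ref{Pro:absorb} with $p=f(t)$, starting from any sufficiently large level.

For a general mask, let $K\subseteq\R^s$ be compact and let $K'$ be its $R$-neighborhood. Since $\int\varphi=1$,
$$\sum_n\int_K\sum_{i\in J_{n+1}(t)}V^n_i\,dt\le(2R)^s\int_{K'}\sum_nV_n(t)\,dt,$$
which is finite by \eqref{eqn:budget}. Therefore $\max_{i\in J_{n+1}(t)}V^n_i\to0$ for almost every $t$. Fix such a $t$, choose $j_n$ with $w^n_{j_n}\geq1/b$, and choose $L$ with $\eps_L<1/b$. By \eqref{eqn:mean}, $x^n_{j_n}\to f(t)$. By \eqref{eqn:mixing}, every point of the window of level $n+L$ is linked to $x^n_{j_n}$ by $L$ transitions of positive probability. The squared length of each transition is at most the corresponding $V^k_i$ divided by the least positive entry of the mask. These lengths tend to zero, which proves \eqref{eqn:window}.
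\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:appl} (iii)]
We use two facts from \cite[Sections 6 and 7]{AC}. Nondegenerate Gaussians have a unique barycenter, which is a nondegenerate Gaussian. Furthermore, the relative entropy $h_\nu$ with respect to a nondegenerate Gaussian $\nu$ satisfies $h_\nu(y)\le\sum_j\alpha_jh_\nu(x_j)$.

On the set of nondegenerate Gaussians, $h_\nu$ is continuous and nonnegative, has compact sublevel sets, and vanishes only at $\nu$. So the windows at $t$ stay in a compact subset of this set, which then contains $f(t)$. Let $h=h_{f(t)}$. If $n\to\infty$ and $2^{-n}i\to t$, then for fixed $k$
$$h(x^n_i)\le\sum_ja^{(n-k)}_{i-2^{n-k}j}h(x^k_j)\longrightarrow\sum_jw^k_jh(x^k_j).$$
By \eqref{eqn:mean} the right-hand side tends to zero as $k\to\infty$. Thus $x^n_i\to f(t)$ whenever $n\to\infty$ and $2^{-n}i\to t$. As this holds for every $t$, the map $f$ is continuous and the convergence is uniform on compact sets.
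\end{proof}

\section{Uniform convergence in finite dimensions}\label{sec:uniform}

Let $D_n(t)$ be the diameter of the window of level $n$ at $t$. A bound on the quadratic variation forces some window to be small within a bounded number of steps.

\begin{Le}\label{Le:select}
Let the mask be of spline type and let $A,\eps>0$. There is $n_0$, depending only on $\fa$, $R$, $A$ and $\eps$, with the following property. Suppose the windows at $t$ lie in a subset of diameter at most $\Delta$ of an Alexandrov space, and $c\sum_nV_n\le A\Delta^2$ with $c$ as in Lemma \ref{Le:martingale}. Then $D_n(t)\le\eps\Delta$ for some $n\le n_0$.
\end{Le}
\begin{proof}
By scaling, assume $\Delta=1$. Take $L$ from Proposition \ref{Pro:absorb} for $\eps/2$. Choose $L'>L$ with $b^2\eps_l\le1/(2L)$ for all $l\geq L'-L$, and an integer $k\geq2AbL$. Among the first $k$ consecutive blocks of $L'$ levels there is one, say $[n,n+L')$, on which $c\sum V_l\le A/k$. Let $p=x^{n+L'}_i$, where $w^{n+L'}_i\geq1/b$. For $n\le m\le n+L$, Lemma \ref{Le:martingale} gives
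$$Q_m(p)\le b\,\E\,Q_m(M_{n+L'})\le bA/k+b^2\eps_{n+L'-m}\le1/L.$$
By Proposition \ref{Pro:absorb}, $D_{n+L}(t)\le\eps$. So $n_0=kL'$ will do.
\end{proof}

To iterate this, we must know that small windows stay small, and we need a version of \eqref{eqn:budget} at their scale. The following lemma supplies both. It is a variant of the construction of strictly concave functions due to Perelman, Petrunin and Kapovitch, see \cite[Section 7]{Petrunin} and \cite{Kapovitch}. We prove the uniform statement needed here from standard comparison results \cite{BBI}. The symbol $B(p,r)$ denotes a closed ball.

\begin{Le}\label{Le:trap}
For $N\in\N$ and $v>0$ there is $\Lambda\geq1$ with the following property. Let $X$ be an $N$-dimensional Alexandrov space of curvature $\geq-1$, and let $\vol(B(p,1))\geq v$. Then there are a set $K$ with $B(p,1/\Lambda)\subseteq K\subseteq B(p,1)$ and a function $h:K\to[0,\Lambda]$ such that every barycenter of points of $K$ lies in $K$ and satisfies \eqref{eqn:Lyap}.
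\end{Le}
\begin{proof}
All constants below depend only on $N$ and $v$. By the inequalities of Bishop and Bishop--Gromov, $c_0r^N\le\vol(B(x,r))\le C_0r^N$ for $x\in B(p,1)$ and $r\le1$. Put $\Theta(r)=r^{-N}\vol(B(p,r))$ and $c_1=8^{-N}c_0/3$. Choose $r_0\le1/2$ with
$$C_0r_0^N<v\quad\text{and}\quad C_0\big((\sinh(r_0)/r_0)^N-1\big)\le c_1.$$
Let $\lambda\geq2$, to be fixed in Step 3. Since $0<\Theta\le C_0$, there is an integer $0\le m\le C_0/c_1$ such that $r=\lambda^{-m}r_0$ and $\rho=r/\lambda$ satisfy $\Theta(\rho)\le\Theta(r)+c_1$. Let $U$ be the open $2\rho$-ball about $p$. For $q\in B(p,r)$ set
$$u_q(z)=\big(d^2(q,p)-d^2(q,z)\big)/r.$$
On $U$ this function is $4$-Lipschitz and satisfies $|u_q|\le8\rho$. By \eqref{eqn:semiconcave} it is $(-4/r)$-convex there.

\emph{Step 1. If $d(p,x)=\rho/2$, then $A_x=\{q\in B(p,r)\mid u_q(x)\geq\rho/12\}$ has measure at least $c_1r^N$.} Such points $x$ exist because $C_0r_0^N<v$. Let $\Phi(q)$ be the point at the fraction $1/\lambda$ of a geodesic from $p$ to $q$. By triangle comparison, $\Phi:B(p,r)\to B(p,\rho)$ satisfies $d(\Phi q,\Phi q')\geq(\rho/\sinh r)\,d(q,q')$. If $\Phi(q)\in B(x,\rho/8)$, then $d(p,q)\geq3r/8$ and $d(q,x)\le d(q,p)-\rho/4$, so $q\in A_x$. Hence $\Phi$ maps $B(p,r)\setminus A_x$ into $B(p,\rho)\setminus B(x,\rho/8)$, and
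$$\vol(B(p,r)\setminus A_x)\le(\sinh r)^N(\Theta(\rho)-3c_1)\le r^N(\Theta(r)-c_1).$$

\emph{Step 2. There is $c_2>0$, independent of $\lambda$, such that along every unit speed geodesic in $U$ the mean of $(u_q')^2$ over $q\in A_x$ is at least $c_2$.} Here $u_q'$ is the right derivative, taken at a point $z$ where the geodesic has direction $\xi$. By the first variation formula, $u_q'=2\langle v_q,\xi\rangle/r$, where $v_q\in T_z$ is the initial vector, of length $d(z,q)$, of a suitable geodesic from $z$ to $q$. Hinge comparison gives $d(q,q')\le2d(v_q,v_{q'})$.

The space of directions at $z$ admits a noncontracting map into $S^{N-1}$ that preserves distances to $\xi$, see \cite[Section 10.6]{BBI}. Its cone is a noncontracting, norm preserving map $T_z\to\R^N$ that takes $\langle\cdot,\xi\rangle$ to a coordinate function. The vectors $v_q$ with $|u_q'|\le\eta$ are thereby mapped into a slab of width $\eta r$ in a ball of radius $2r$. It follows that
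$$\vol\{q\in B(p,r)\mid|u_q'|\le\eta\}\le C_1\eta r^N.$$
With $\eta=c_1/(2C_1)$, Step 1 gives the claim for $c_2=\eta^2/2$.

\emph{Step 3. Construction of $K$ and $h$.} Let $g_x$ be the mean of $\exp(u_q/\rho)$ over $q\in A_x$. Along unit speed geodesics in $U$ we have, in the sense of distributions,
$$\big(\exp(u_q/\rho)\big)''\geq\rho^{-2}\big(e^{-8}(u_q')^2-4e^8/\lambda\big).$$
Fix $\lambda$ so large that $c_3=e^{-8}c_2-4e^8/\lambda>0$. By Step 2, every $g_x$ is $c_3\rho^{-2}$-convex on $U$, and so is $g=\sup_xg_x$. Moreover, $g$ is $4e^8/\rho$-Lipschitz, $g(p)=1$, and $g\geq e^{1/12}$ at distance $\rho/2$ from $p$. By convexity along geodesics from $p$, the set
$$K=\{z\in U\mid g(z)<e^{1/12}\}$$
lies in $B(p,\rho/2)$. It contains a ball about $p$ whose radius is a fixed multiple of $\rho$.

A barycenter $y$ of points $x_j\in K$ lies in $B(p,\rho)$ by \eqref{eqn:crude}, so all geodesics from $y$ to the $x_j$ lie in $U$. Lemma \ref{Le:Jensen} shows that $y\in K$ and that $h=2\rho^2g/c_3$ satisfies \eqref{eqn:Lyap}. As $\rho$ is bounded below in terms of $N$ and $v$, the lemma follows.
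\end{proof}

\begin{Pro}\label{Pro:local}
In the situation of Theorem \ref{Th:uniform} there are $\Lambda,n_0$ such that the following holds. If the window of level $0$ at $t$ lies in $B$ and $D_0(t)\le1/\Lambda$, then there is a point $f(t)$ with
$$\max_{i\in J_n(t)}d(x^n_i,f(t))\le2\Lambda\,2^{-\lfloor n/n_0\rfloor}D_0(t)\quad\text{for all }n.$$
\end{Pro}
\begin{proof}
We may assume that the curvature is $\geq-1$ and that $D_0(t)>0$. Let $B'$ be the closed $1$-neighborhood of $B$. By Bishop--Gromov there is $v>0$ with $\vol(B(p,r))\geq vr^N$ for $p\in B'$ and $r\le1$. Take $\Lambda$ from Lemma \ref{Le:trap}.

Suppose the window of level $m$ contains a point $p\in B'$, and $D_m(t)\le r$ with $0<r\le1/\Lambda$. Apply Lemma \ref{Le:trap} to the metric $d/(\Lambda r)$. Together with \eqref{eqn:budget} it shows that
\begin{equation}\label{eqn:trapped}
\text{all windows of level $\geq m$ lie in }B(p,\Lambda r),\quad\text{and}\quad\sum_{n\geq m}V_n\le\Lambda^3r^2.
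\end{equation}
For $m=0$ this implies that all windows lie in $B'$.

Now use Lemma \ref{Le:select} from level $m$ on, with $\Delta=2\Lambda r$, $c\le7$, $A=2\Lambda$ and $\eps=1/(8\Lambda^2)$. We find a level between $m$ and $m+n_0$ whose window has diameter at most $r/(4\Lambda)$. Applying \eqref{eqn:trapped} at that level gives $D_{m+n_0}(t)\le r/2$. By induction $D_{kn_0}(t)\le2^{-k}D_0(t)$. By \eqref{eqn:trapped}, all windows of level $\geq kn_0$ lie in one ball of radius $\Lambda2^{-k}D_0(t)$. Completeness of $X$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:uniform}]
We have $D_0(t)\le2R\,D(x^0)$. So for $\delta=1/(2R\Lambda)$ and $\alpha=1/n_0$, Proposition \ref{Pro:local} gives
\begin{equation}\label{eqn:rate}
d(x^n_i,f(t))\le C2^{-\alpha n}D(x^0)\quad\text{for all $t$, $n$ and }i\in J_n(t).
\end{equation}
If $|t-t'|\le2^{-n}$, then $J_n(t)$ and $J_n(t')$ intersect. Hence the bounded map $f$ is $\alpha$-H\"older. Taking $t=2^{-n}i$ gives the stated estimate.

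Now let $h$ be strongly convex on $X$. Since $X$ is proper, $h$ is bounded on $B$. By \eqref{eqn:Lyap} all points $x^n_i$ lie in the bounded set $B_1=\{h\le\sup_Bh\}$, and by \eqref{eqn:budget} the sums $\sum_nV_n(t)$ have a common bound. Lemma \ref{Le:select} provides $n_1$, independent of $t$ and of the data, such that at every $t$ some window of level at most $n_1$ satisfies the hypothesis of Proposition \ref{Pro:local} for $B_1$. After adjusting $\alpha$ we get $d(x^n_i,f(t))\le C'2^{-\alpha n}$ for $i\in J_n(t)$. This implies \eqref{eqn:rate} in the remaining case $D(x^0)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:appl} (i) and (ii)]
The space $\R^N/G$ has nonnegative curvature \cite{BBI}. Its geodesics lift to segments, so the squared norm is strongly convex. This proves (i).

By a theorem of Greene and Wu \cite{GW}, a complete noncompact manifold of positive curvature carries a smooth exhaustion function with positive definite Hessian. Composing it with a sufficiently steep increasing convex function makes it strongly convex, so Theorem \ref{Th:uniform} applies.

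A closed manifold $X$ is not contractible. Hence for some $s\geq2$ there is a smooth map $g:S^{s-1}\to X$ that is not null-homotopic. Put $x^0_j=g(j/\|j\|_2)$ for $j\neq0$, and take any $s$-variate mask of spline type. By Proposition \ref{Pro:local}, a continuous limit $f$ would satisfy $d(f(t),g(t/\|t\|_2))\to0$ as $|t|\to\infty$. Its restriction to a large sphere would be homotopic to $g$ and would extend to the ball, a contradiction.
\end{proof}

We close this section by showing that Theorem \ref{Th:uniform} does not extend to all convergent masks. The example also shows that \eqref{eqn:window} can fail at individual points.

\begin{Ex}\label{Ex:loop}
Let $X$ be the quotient of $\CC$ by the rotation $\zeta=e^{2\pi\mathrm i/3}$. The segment $1+u(\zeta-1)$, $0\le u\le1$, projects to a locally geodesic loop $\sigma(u)$ based at $p=\sigma(0)=\sigma(1)$.

Let $s$ be large and even, let $e_1,\dots,e_s$ be the standard basis of $\Z^s$, and put $e_0=e_{s+1}=0$. In the multilinear scheme, the value at $2j+e_r$ is a midpoint of $x_j$ and $x_{j+e_r}$. For $1\le r\le s$ we replace it by a barycenter of $x_j$, $x_{j+e_r}$, $x_{j+e_{r-1}}$, $x_{j+e_{r+1}}$ with weights $\frac\eps2,\frac\eps2,\frac{1-\eps}2,\frac{1-\eps}2$, where $\eps>0$ is small. The new mask dominates $\eps$ times the multilinear one. By \eqref{eqn:mixing} for the latter, there is $L$ such that all points of a window share an $L$-th predecessor, with weight bounded below. So the windows of real data shrink geometrically, and the new mask is convergent.

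Put $u_0=0$ and $u_{s+1}=1$. Let $\chi_r=0$ for $r\le s/2$ and $\chi_r=1$ otherwise. For small $\eps$ the linear system
$$2u_r=\eps(\chi_r+u_r)+(1-\eps)(u_{r-1}+u_{r+1}),\qquad1\le r\le s,$$
has a solution with $u_r$ close to $r/(s+1)$. Take $x^0_{e_r}=\sigma(u_r)$ for $1\le r\le s$, and $x^0_i=p$ otherwise. For small $\eps$, every minimizer defining $x^1_{e_r}$ is close to $\sigma(r/(s+1))$, which is the unique minimizer for $\eps=0$. Near this point the function to be minimized is the Euclidean one for the lifts on the segment, with $x^0_0=p$ lifted to the endpoint $u=\chi_r$. Hence $x^1_{e_r}=\sigma(u_r)$.

By induction, $x^n_{e_r}=\sigma(u_r)\neq p=x^n_0$ for all $n$, which rules out uniform convergence. Scaling the cone makes the data arbitrarily dense.
\end{Ex}

\section{A discontinuous limit in Wasserstein space}\label{sec:counter}

To prove Theorem \ref{Th:counter} we consider $k$ equal masses on a closed curve. We arrange that optimal transport around one small triangle of the grid moves every mass to the place of its neighbor. This defect passes to the central subtriangle at each step. The masses then evolve by the classical midpoint polygon iteration, which contracts the curve like a heat flow.

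Let $\TT=\R/\Z$. For smooth curves $p,q:\TT\to\R^2=\CC$ put
$$[p]_k=\frac1k\sum_{j=1}^k\delta_{p(j/k)},\qquad\En(p)=\int_\TT|p'|^2,\qquad\omega(p,q)=\int_\TT\langle p',q\rangle.$$
In this section $|\cdot|$ is the Euclidean norm. The bilinear form $\omega$ is antisymmetric. We use that the midpoints of two measures in $\W(\R^2)$ are exactly the images of their optimal plans under $(z,z')\mapsto(z+z')/2$, see \cite[Section 7.2]{AGS}.

\begin{Le}\label{Le:matching}
For every $K\geq1$ there is $\delta>0$ with the following property. Suppose $|q'|,|q''|\le K$ and $|q(\theta)-q(\theta')|\geq d_\TT(\theta,\theta')/K$ for all $\theta,\theta'$. If
$$k\geq1/\delta,\qquad|p'-q'|\le\delta,\qquad|\omega(p,q)|\le\frac{2}{5k}\En(q),$$
then $[(p+q)/2]_k$ is the only midpoint of $[p]_k$ and $[q]_k$.
\end{Le}
\begin{proof}
By Birkhoff's theorem on doubly stochastic matrices, it suffices to show that every permutation $\pi\neq\mathrm{id}$ has larger transport cost than the identity. Put $\theta_j=j/k$, and write $\theta_{\pi(j)}=\theta_j+\tau_j$ modulo $1$ with $|\tau_j|\le1/2$. Then $m=\sum_j\tau_j$ is an integer. Every continuous function $F$ on $\TT$ is a constant plus the derivative of a periodic function, so
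\begin{equation}\label{eqn:winding}
\sum_j\int_{\theta_j}^{\theta_j+\tau_j}F=m\int_\TT F.
\end{equation}
Let $z_j=q(\theta_{\pi(j)})-q(\theta_j)$ and $S=\sum_j|z_j|^2\geq K^{-2}\sum_j\tau_j^2>0$. For large $k$ we claim
$$|z_j|^2\geq\frac{9}{10k}\Big|\int_{\theta_j}^{\theta_j+\tau_j}|q'|^2\Big|.$$
For $|\tau_j|\geq K^4/k$ this follows from $|z_j|^2\geq\tau_j^2/K^2\geq K^2|\tau_j|/k$. Otherwise $q'$ varies by at most $K^5/k$ on the arc, while $|q'|\geq1/K$. The claim then follows from $\tau_j^2\geq|\tau_j|/k$. By \eqref{eqn:winding} we conclude $|m|\En(q)/k\le\frac{10}9S$.

Put $u=q-p$, so that $\int\langle u,q'\rangle=\omega(p,q)$. Replacing $\langle u(\theta_j),z_j\rangle$ by the integral of $\langle u,q'\rangle$ over the $j$-th arc causes an error of at most $\delta K\tau_j^2/2$. Using \eqref{eqn:winding} again, $k$ times the excess cost of $\pi$ is
$$S+2\sum_j\langle u(\theta_j),z_j\rangle\geq S+2m\,\omega(p,q)-\delta K^3S\geq\Big(1-\frac89-\delta K^3\Big)S.$$
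This is positive for small $\delta$.
\end{proof}

\begin{Le}\label{Le:heat}
Let $\gamma$ be a smooth diffeomorphism from $\TT$ onto the unit circle, and let $\Gamma_\sigma$ solve $\partial_\sigma\Gamma_\sigma=\Gamma_\sigma''$ with $\Gamma_0=\gamma$. Then $\Gamma_\sigma$ is a smooth embedding for every $\sigma\geq0$.
\end{Le}
\begin{proof}
We use the classical theorem on zeros of a nonzero solution of the heat equation on $\TT$, see \cite{Angenent}. Their number is finite at positive times, does not increase, and drops whenever a multiple zero occurs. For a unit vector $e$, the solution $\langle e,\Gamma_\sigma'\rangle$ has exactly two zeros, both simple, for $\sigma=0$ and hence for small $\sigma$. It has mean zero, so it always has at least two zeros. Therefore it always has exactly two, both simple.

If $\Gamma_\sigma'(\theta)=0$, then a choice of $e\perp\Gamma_\sigma''(\theta)$ produces a multiple zero. If $\Gamma_\sigma(\theta)=\Gamma_\sigma(\theta')$ with $\theta\neq\theta'$, then $e\perp\Gamma_\sigma'(\theta)$ produces three zeros by Rolle's theorem. Both are impossible.
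\end{proof}

The midpoint scheme keeps old values, so $f(2^{-n}i)=x^n_i$ for all $n$ and $i$.

\begin{Pro}\label{Pro:collapse}
Let $\gamma$ be as in Lemma \ref{Le:heat} and positively oriented, and let $\eta>0$. Put $h=2^{-n}$ and $k=\lfloor2\En(\gamma)/(\pi h^2)\rfloor$, and consider the data of Theorem \ref{Th:counter} for $\mu=[\gamma]_k$. For all large $n$ there is a dyadic point $t$ with $|t|\le h$ such that, for any choice of midpoints, the support of $f(t)$ has diameter less than $\eta$.
\end{Pro}
\begin{proof}
As $\sigma\to\infty$, the curve $\Gamma_\sigma$ tends uniformly to a constant. Fix $\sigma_0$ such that $\Gamma_{\sigma_0}(\TT)$ has diameter less than $\eta$. Put $\eps=1/(3k)$, which is comparable to $h^2$. Asymptotic notation refers to $n\to\infty$ and is uniform in the indices $l,m$ below. We write $T_\tau p=p(\cdot+\tau)$. For curves bounded in $C^2$,
\begin{equation}\label{eqn:Taylor}
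\omega(p,T_\tau q)=\omega(p,q)+\tau\int_\TT\langle p',q'\rangle+O(\tau^2).
\end{equation}

\emph{Step 1. The corner triangle.} Let $A$ be symmetric and positive definite. Then $2\langle z,z'\rangle\le\langle Az,z\rangle+\langle A^{-1}z',z'\rangle$, with equality only for $z'=Az$. So the only optimal plan between $\mu$ and $A_\#\mu$ is induced by $A$. In complex notation $A_1z=z+\frac12\bar z$ and $A_2z=z+\frac{\mathrm i}2\bar z$. By induction, the values of $f$ at $0$, $he_1$, $he_2$ are $[\gamma]_k$, $[\gamma_1]_k$, $[\gamma_2]_k$, where
$$\gamma_1=\gamma+\tfrac h2\bar\gamma,\qquad\gamma_2=\gamma+\tfrac{\mathrm ih}2\bar\gamma.$$
From $\oint z\,dz=0$ and $\oint z\,d\bar z=-2\pi\mathrm i$ we obtain
$$\omega(\gamma_2,\gamma)=\omega(\gamma,\gamma_1)=0,\qquad\omega(\gamma_1,\gamma_2)=-\pi h^2/2.$$
Define curves $p_l$, $l\in\Z$, by $p_{-1}=\gamma_2$, $p_0=\gamma$, $p_1=\gamma_1$ and $p_{l+3}=T_{1/k}p_l$. By \eqref{eqn:Taylor}, $\omega(p_1,p_2)=-\pi h^2/2+\En(\gamma)/k+o(\eps)$. The choice of $k$ therefore gives
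\begin{equation}\label{eqn:initial}
\omega(p_l,p_{l+1})=o(\eps)\quad\text{for all }l.
\end{equation}

\emph{Step 2. The linear iteration.} Put $p^0_l=p_l$ and $p^{m+1}_l=(p^m_l+p^m_{l+1})/2$. The curves $T_{-l\eps}p_l$ are $3$-periodic in $l$ and equal $\gamma+O(h)$ in every $C^r$ norm. Write them as $F+g_l$ with $g_0+g_1+g_2=0$. Then
$$p^m_l=T_{(l+m/2)\eps}(F^m+g^m_l),$$
where $F^0=F$, $g^0_l=g_l$ and
$$F^{m+1}=\tfrac12(T_{-\eps/2}+T_{\eps/2})F^m,\qquad g^{m+1}_l=\tfrac12(T_{-\eps/2}g^m_l+T_{\eps/2}g^m_{l+1}).$$
These averages do not increase $C^r$ norms, and they preserve $g^m_0+g^m_1+g^m_2=0$. In particular $g^{m+1}_l=-\frac12g^m_{l+2}+O(\eps h)$ in $C^1$. Also, the operator $\frac12(T_{-\eps/2}+T_{\eps/2})$ maps $\Gamma_\sigma$ to $\Gamma_{\sigma+\eps^2/8}+O(\eps^4)$. Summing the errors, we find in $C^1$
\begin{gather}
g^m_l=(-\tfrac12)^mg_{l+2m}+O(\eps h),\qquad F^m=F+O(m\eps^2),\label{eqn:modes}\\
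F^m=\Gamma_{m\eps^2/8}+O(h+m\eps^4).\label{eqn:heat}
\end{gather}

\emph{Step 3. The size of $\omega$.} By \eqref{eqn:Taylor},
\begin{equation}\label{eqn:phase}
\omega(p^m_l,p^m_{l+1})=\omega(F^m,g^m_{l+1}-g^m_l)+\omega(g^m_l,g^m_{l+1})+\eps\En(F^m)+o(\eps).
\end{equation}
Consider first $m=0$. The first term on the right sums to zero over $l=0,1,2$. The second does not depend on $l$, since $g_0+g_1+g_2=0$. Hence \eqref{eqn:initial} implies
$$\omega(g_l,g_{l+1})=-\eps\En(F)+o(\eps),\qquad\omega(F,g_{l+1}-g_l)=o(\eps).$$
For general $m$ we insert \eqref{eqn:modes} and use that $m2^{-m}$ is bounded. The first term on the right of \eqref{eqn:phase} is then $o(\eps)$, and the second is $-4^{-m}\eps\En(F^m)+o(\eps)$. Thus
\begin{equation}\label{eqn:third}
\omega(p^m_l,p^m_{l+1})=\frac{1-4^{-m}}{3k}\,\En(F^m)+o(1/k).
\end{equation}

\emph{Step 4. The central triangles.} Let $m\le m_0=\lfloor8\sigma_0/\eps^2\rfloor$. By Lemma \ref{Le:heat}, the curves $\Gamma_\sigma$, $0\le\sigma\le\sigma_0$, form a $C^1$-compact family of embeddings, so they are uniformly bi-Lipschitz. By \eqref{eqn:modes} and \eqref{eqn:heat}, every $p^m_l$ is $o(1)$-close in $C^1$ to a shift of $\Gamma_{m\eps^2/8}$. Furthermore, the $p^m_l$ are bounded in $C^2$, and $p^m_{l+1}-p^m_l=O(h)$ in $C^1$. Finally, $\En(p^m_{l+1})=\En(F^m)+o(1)$ is bounded away from zero. Since $1/3<2/5$, equation \eqref{eqn:third} shows that for large $n$ Lemma \ref{Le:matching} applies to all pairs $(p^m_l,p^m_{l+1})$.

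So $[p^{m+1}_l]_k$ is the only midpoint of $[p^m_l]_k$ and $[p^m_{l+1}]_k$. Note that $[p^m_{l+3}]_k=[p^m_l]_k$. Start from the triangle of Step 1 and pass $m$ times to the triangle of edge midpoints. By induction, the values of $f$ at its vertices are $[p^m_0]_k$, $[p^m_1]_k$, $[p^m_2]_k$. For $m=m_0$ these measures are supported within distance $o(1)$ of $\Gamma_{\sigma_0}(\TT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:counter}]
Let $\mathcal M$ be the compact space of probability measures on the unit circle. For $\eta>0$ let $\mathcal G_\eta$ be the set of those $\mu\in\mathcal M$ for which there is a dyadic point $t$ with $|t|<\eta$ such that $f(t)$ has variance less than $\eta$ for every choice of midpoints.

Measures with smooth positive density are dense in $\mathcal M$. Each of them is the limit of $[\gamma]_k$, $k\to\infty$, for some positively oriented diffeomorphism $\gamma$. By Proposition \ref{Pro:collapse}, $\mathcal G_\eta$ is dense.

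To see that $\mathcal G_\eta$ is open, let $t$ be a point as above for $\mu\in\mathcal G_\eta$, and suppose $\mu_j\to\mu$ with $\mu_j\notin\mathcal G_\eta$. Each $\mu_j$ has a refinement sequence whose value at $t$ has variance at least $\eta$. All measures in these sequences are supported in the disc of radius $3/2$. Limits of midpoints are midpoints, so a diagonal subsequence converges to a refinement sequence for $\mu$. Its value at $t$ has variance at least $\eta$, a contradiction.

By Baire's theorem, the measures in $\bigcap_j\mathcal G_{1/j}$ that are not Dirac masses form a dense $G_\delta$ set. For such a $\mu$ there are $t_j\to0$ such that the variance of $f(t_j)$ tends to zero. The means of the measures $x^n_i$ obey the linear scheme, so the mean of $f(t_j)$ tends to that of $\mu$. Thus $f(t_j)$ converges to the Dirac mass at the mean of $\mu$, while $f(0)=\mu$.
\end{proof}

\begin{thebibliography}{99}

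\bibitem{AC}
M.~Agueh and G.~Carlier, \emph{Barycenters in the Wasserstein space}, SIAM Journal on Mathematical Analysis \textbf{43} (2011), 904--924.

\bibitem{AKP}
S.~Alexander, V.~Kapovitch, and A.~Petrunin, \emph{Alexandrov geometry: foundations}, American Mathematical Society, 2024.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, second ed., Birkh\"auser, 2008.

\bibitem{Angenent}
S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, Journal f\"ur die reine und angewandte Mathematik \textbf{390} (1988), 79--96.

\bibitem{BL}
J.~Baccou and J.~Liandrat, \emph{Subdivision scheme for discrete probability measure-valued data}, Applied Mathematics Letters \textbf{158} (2024).

\bibitem{BLSM}
A.~Banerjee, H.~Lee, N.~Sharon, and C.~Moosm\"uller, \emph{Efficient trajectory inference in Wasserstein space using consecutive averaging}, Proceedings of Machine Learning Research \textbf{258} (2025), 2260--2268.

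\bibitem{BBI}
D.~Burago, Yu.~Burago, and S.~Ivanov, \emph{A course in metric geometry}, American Mathematical Society, 2001.

\bibitem{CDM}
A.~S. Cavaretta, W.~Dahmen, and C.~A. Micchelli, \emph{Stationary subdivision}, Memoirs of the American Mathematical Society \textbf{93} (1991), no.~453.

\bibitem{DS}
N.~Dyn and N.~Sharon, \emph{Subdivision schemes in metric spaces}, arXiv:2509.08070.

\bibitem{Ebner}
O.~Ebner, \emph{Nonlinear Markov semigroups and refinement schemes on metric spaces}, arXiv:1112.6003.

\bibitem{GW}
R.~E. Greene and H.~Wu, \emph{$C^\infty$ convex functions and manifolds of positive curvature}, Acta Mathematica \textbf{137} (1976), 209--245.

\bibitem{Grohs}
P.~Grohs, \emph{A general proximity analysis of nonlinear subdivision schemes}, SIAM Journal on Mathematical Analysis \textbf{42} (2010), 729--750.

\bibitem{HW1}
S.~H\"uning and J.~Wallner, \emph{Convergence of subdivision schemes on Riemannian manifolds with nonpositive sectional curvature}, arXiv:1710.08621.

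\bibitem{HW2}
S.~H\"uning and J.~Wallner, \emph{Convergence analysis of subdivision processes on the sphere}, arXiv:2001.09426.

\bibitem{Kapovitch}
V.~Kapovitch, \emph{Regularity of limits of noncollapsing sequences of manifolds}, Geometric and Functional Analysis \textbf{12} (2002), 121--137.

\bibitem{Kendall}
W.~S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proceedings of the London Mathematical Society \textbf{61} (1990), 371--406.

\bibitem{Paris}
Q.~Paris, \emph{Jensen's inequality in geodesic spaces with lower bounded curvature}, arXiv:2011.08597.

\bibitem{Petrunin}
A.~Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry \textbf{11} (2007), 137--201.

\bibitem{Sturm2}
K.-T. Sturm, \emph{Nonlinear martingale theory for processes with values in metric spaces of nonpositive curvature}, The Annals of Probability \textbf{30} (2002), 1195--1222.

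\bibitem{Sturm}
K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemporary Mathematics \textbf{338} (2003), 357--390.

\bibitem{Wallner}
J.~Wallner, \emph{Geometric subdivision and multiscale transforms}, arXiv:1907.07550.

\bibitem{WD}
J.~Wallner and N.~Dyn, \emph{Convergence and $C^1$ analysis of subdivision schemes on manifolds by proximity}, Computer Aided Geometric Design \textbf{22} (2005), 593--622.

\bibitem{Zhou}
X.~Zhou, \emph{Positivity of refinable functions defined by nonnegative finite masks}, Applied and Computational Harmonic Analysis \textbf{27} (2009), 133--156.

\end{thebibliography}

\end{document}
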